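\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Rigidity of bistable transition fronts\\ in time-random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Autonomous bistable equations have curved fronts in every dimension $N\ge2$, whatever the speed of their planar front. We show that an arbitrarily weak noise can remove them. The reaction is renewed independently on each unit time interval, and the planar front has zero mean speed and diffusivity $\sigma^2>0$. Then, almost surely and in every dimension, each transition front whose two phases satisfy a corkscrew condition is planar. No monotonicity, symmetry or stability is assumed. In $\R^2$, each transition front whose interfaces are graphs is planar as well. When only one phase satisfies the corkscrew condition, we find a sharp threshold for ancient fronts: they are all planar if $\sigma^2>2(N-1)$, and spherical ones exist if $\sigma^2<2(N-1)$.
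\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the classification of the front-like entire solutions of
\begin{equation}\label{eq}
u_t=\Delta u+f(t,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
when $N\ge2$ and the bistable reaction changes randomly in time. We are given independent and identically distributed random elements $(\omega_k)_{k\in\mathbb Z}$ and a measurable function $F$, and
$$f(t,v)=F(\omega_k,t-k,v)\quad\text{for }k\le t<k+1.$$
Solutions range in $[0,1]$ and belong to $W^{2,1}_{p,loc}$ for all $p<\infty$.

Two assumptions hold throughout, almost surely and with deterministic positive constants $C_0,\mu,\lambda$ and $\delta<1/8$. The first is the stability of $0$ and $1$:
\begin{equation}\label{H1}
\left\{\begin{array}{l}
f(t,0)=f(t,1)=0,\qquad |f(t,v)-f(t,w)|\le C_0|v-w|,\\[2pt]
f(t,v)-f(t,w)\le-\mu(v-w)\ \text{ if $w\le v$ both lie in $[0,2\delta]$ or both in $[1-2\delta,1]$.}
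\end{array}\right.
\end{equation}
The second, as in \cite{H}, is the existence of a planar front. In dimension one, the equation has an entire solution $U(t,z)=\phi(t,z-\xi(t))$ such that
\begin{equation}\label{H2}
\left\{\begin{array}{l}
\phi(t,-\infty)=1,\quad\phi(t,0)=1/2,\quad\phi(t,+\infty)=0,\\[2pt]
|\xi'|\le C_0,\qquad\kappa(|z|)\le-\phi_z(t,z)\le C_0e^{-\lambda|z|},
\end{array}\right.
\end{equation}
where $\kappa$ is a deterministic positive nonincreasing function. For the construction of planar fronts in time-dependent media, see \cite{Sh1,Sh2,Z1}. A solution of \eqref{eq} is called \emph{planar} if
$$u(t,x)=\phi(t,x\cdot e-\xi(t)+b)\quad\text{for some unit vector $e$ and some $b\in\R$.}$$
The \emph{mean speed} and, when it vanishes, the \emph{diffusivity} of the planar front are
$$\bar c=\lim_{t\to+\infty}\frac{\E[\xi(t)-\xi(0)]}{t},\qquad\sigma^2=\lim_{t\to+\infty}\frac{\Var[\xi(t)-\xi(0)]}{t}.$$
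These limits exist by Lemma~\ref{lemprob}. The model case is Nagumo's equation with a random threshold,
\begin{equation}\label{nagumo}
f(t,v)=A\,v(1-v)(v-\theta_k)\quad\text{for }k\le t<k+1,
\end{equation}
where $A>0$ and the $\theta_k$ are i.i.d.\ in a compact subset of $(0,1)$. Here $\phi=(1+e^{z\sqrt{A/2}})^{-1}$ and $\xi'=\sqrt{2A}\,(1/2-\theta_k)$. Thus $\bar c=0$ if and only if $\E\theta_0=1/2$, and then $\sigma^2=2A\Var\theta_0$.

\subsection{Curved fronts in deterministic media}

Suppose first that $f$ does not depend on $t$, so that $\xi(t)=c_ft$. Hamel \cite{H} proved that every transition front has global mean speed $|c_f|$ and that the almost-planar ones are planar. Some geometric hypothesis is needed for the latter, because curved fronts abound.

If $c_f\neq0$, there are conical and pyramidal fronts \cite{HMR,NT,T} and fronts which change their shape \cite{GW,H}. If $c_f=0$, there are the saddle solution in $\R^2$ \cite{DFP} and the monotone steady states of del Pino, Kowalczyk and Wei \cite{DKW}. These disprove De Giorgi's conjecture for $N\ge9$, in contrast with Savin's theorem \cite{Sa} for $N\le8$. The parabolic version of that conjecture already fails for $N=2$, because of the exponentially shaped traveling fronts of \cite{CGHNR}. Curved fronts also exist in time-periodic media with nonzero mean speed \cite{SG,WW}.

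We know of no classification of multidimensional transition fronts in time-random media. We consider here the case $\bar c=0$, where neither state invades the other.

\subsection{Notions of fronts and thick phases}

The two \emph{phases} of a solution $u$ at time $t$ are the open sets
$$P_t=\{x;\ u(t,x)>1-\delta\},\qquad Q_t=\{x;\ u(t,x)<\delta\}.$$
A point which lies in neither is a \emph{transition point}. Only very negative times will matter, so we use the following notion, which is close to that of bounded width in \cite{Z2}.

\begin{defi}\label{def}
An entire solution $0<u<1$ is a \emph{front} if, for every $M\ge1$, there are $L$ and $T$ such that, for all $t\le T$,
\begin{align}
x\notin Q_t\ &\Longrightarrow\ B(y,M)\subset P_t\ \text{ for some $y$ with }|y-x|\le L,\label{WP}\\
x\notin P_t\ &\Longrightarrow\ B(y,M)\subset Q_t\ \text{ for some $y$ with }|y-x|\le L.\label{WQ}
\end{align}
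The phase $P$ (resp.\ $Q$) is \emph{thick} if there are $\Lambda$ and $T$ such that \eqref{WP} (resp.\ \eqref{WQ}) holds with $L=\Lambda M$ for all $M\ge1$ and $t\le T$.

The front is \emph{graphical} if, for every $M$, the numbers $L$ and $T$ can be chosen so that the following holds. For each $t\le T$ there is a unit vector $e_t$ such that \eqref{WP} and \eqref{WQ} remain true with $B(y,M)-\R_+e_t$ and $B(y,M)+\R_+e_t$, respectively, in place of $B(y,M)$.
\end{defi}

A \emph{transition front} in the sense of Berestycki and Hamel \cite{BH2,H} comes with interfaces $\Gamma_t$ which separate $\R^N$ into two open sets $\Omega^\pm_t$. The solution tends to $1$ in $\Omega_t^+$ and to $0$ in $\Omega_t^-$ as $\dist(x,\Gamma_t)\to\infty$, uniformly in $t$. Moreover, within some distance $r(M)$ of any point of $\Gamma_t$, each of $\Omega_t^\pm$ contains a point at distance at least $M$ from $\Gamma_t$.

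Hence every transition front is a front, with $T=+\infty$. Its phases are thick if $r(M)=O(M)$, which is the usual corkscrew condition. It is graphical if each $\Gamma_t$ is a graph over a hyperplane, which may depend on $t$. Any front which is monotone in some direction is graphical too.

Thickness is common in autonomous media. When $c_f\ne0$, both phases of \emph{every} transition front are thick (Remark~\ref{remauto}). When $c_f=0$, this is true of the saddle solution and, by density estimates \cite{CC}, of the energy minimizers, which include the solutions of \cite{DKW}. The traveling fronts of \cite{CGHNR} are graphical and have one thick phase.

\section{Main results}

\subsection{Planarity of the fronts}

The main result is a Liouville theorem.

\begin{theo}\label{th1}
Assume that $\bar c=0$ and $\sigma>0$. Almost surely, every front $u$ of \eqref{eq} which satisfies one of the following conditions is planar:
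\begin{itemize}
\item[(a)] both phases of $u$ are thick;
\item[(b)] one phase of $u$ is thick and $\sigma^2>2(N-1)$;
\item[(c)] $N=2$ and $u$ is graphical.
\end{itemize}
\end{theo}

The exceptional null set does not depend on $u$, and $u$ may depend on the whole medium, past and future, in any way. In cases (a) and (c), the noise can be arbitrarily weak. In the model case, these two statements give the following.

\begin{cor}
Let $f$ be given by \eqref{nagumo}, where $\theta_0$ has mean $1/2$ and is not constant. Almost surely, in every dimension, all transition fronts with $r(M)=O(M)$ are planar. In $\R^2$, so are all transition fronts which are monotone in some direction or whose interfaces are graphs over lines.
\end{cor}

Both conclusions fail in every dimension concerned when $\theta_0$ is a constant, whether or not it equals $1/2$. Thus the saddle, the counterexamples to De Giorgi's conjecture and the conical fronts have no counterpart with thick phases in these media. Likewise, among fronts in the plane, noise restores the parabolic De Giorgi statement disproved in \cite{CGHNR}.

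\subsection{Existence of spherical fronts}

The constant in case (b) is optimal.

\begin{theo}\label{th2}
Assume that $\bar c=0$ and $\sigma^2<2(N-1)$. Almost surely, \eqref{eq} has a radially symmetric front such that, for some constant $C$ and some function $R(t)$ tending to $+\infty$ as $t\to-\infty$,
$$B(0,R(t)-C)\subset P_t\quad\text{and}\quad\R^N\setminus B(0,R(t)+C)\subset Q_t\qquad\text{for all }t\le0.$$
In particular, the phase $Q$ is thick and the front is not planar.
\end{theo}

For \eqref{nagumo}, the threshold is $A\Var\theta_0=N-1$. The sharpness concerns the class of Definition~\ref{def}: the fronts of Theorem~\ref{th2} have a bounded phase, so they are not transition fronts in the sense of \cite{BH2}. We do not settle the case $\sigma^2=2(N-1)$, nor whether thickness can be dropped for general transition fronts.

Let us describe the mechanism informally. At large scales, an interface follows mean curvature flow with a Brownian forcing \cite{Fu,SY}. The radius of a ball obeys $dr=\sigma\,dB-(N-1)\,dt/r$, so $r^2$ has drift $\sigma^2-2(N-1)$. When this drift is positive, a bounded ball becomes large at some exceptional times. A fast advance followed by a fast retreat then flattens the interface at a large scale. This happens again and again in the past, and the flatness can be carried down to scale one.

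Several ingredients have known sources. The barriers come from \cite{Ch,ESS,FM} and the sliding argument from \cite{BH1,BH2}. Smoothing by a dilation followed by an erosion is due to Lasry and Lions \cite{LL} for functions and to Chazal et al.\ \cite{CCLT} for sets. The Lyapunov functions for the radii are Lamperti's \cite{La}, and improvement of flatness for phase transitions goes back to \cite{Sa}. The closest probabilistic works concern stochastic Hamilton--Jacobi equations. Gassiat and Gess \cite{GG} found critical noise intensities for regularization by means of reflected diffusions. Gassiat, Gess, Lions and Souganidis \cite{GGLS} used the support of Brownian motion to flatten periodic graphs at large times.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec3} contains the barriers, the case of almost-planar fronts and the fluctuation estimates. In Section~\ref{sec4} we show that fronts are flat at large scales with positive probability. In Section~\ref{sec5} we improve the flatness and prove Theorem~\ref{th1}. Section~\ref{sec6} contains the proof of Theorem~\ref{th2}.

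\section{Barriers and planar fronts}\label{sec3}

The letters $C$ and $c$ denote positive constants which depend only on $N$ and on the law of the medium, unless stated otherwise. The assumptions are invariant under
$$(u,f,\phi,\xi)\mapsto\big(1-u,\,-f(t,1-\cdot),\,1-\phi(t,-\cdot),\,-\xi\big).$$
Each statement about $P$ therefore has a counterpart for $Q$, with $-\xi$ instead of $\xi$. We fix $z_0>0$ such that $\phi(t,z_0)\le\delta$ and $\phi(t,-z_0)\ge1-\delta$ for all $t$. Lemmas~\ref{lembar}--\ref{lemplanar} are deterministic and use only \eqref{H1} and \eqref{H2}.

\subsection{Two comparison lemmas}

Set $q(\tau)=\delta(1+\mu\tau/4)^{-2}$.

\begin{lem}\label{lembar}
There is a constant $C_1$ with the following property, where $a(\tau)=C_1\ln(2+\tau)$. Let $u$ be a solution for $s<t\le t_1$, and let $\zeta$ be a function on $[s,t_1]\times\R^N$ whose truncation at the levels $\pm a(t-s)$ is continuous. Assume that, near each point where $|\zeta|<a(t-s)$, the function $\zeta$ is the minimum of finitely many functions, Lipschitz in $t$ and $C^2$ in $x$, which satisfy
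\begin{equation}\label{zeta}
|\nabla\zeta|=1,\qquad\zeta_t+\xi'\ge\Delta\zeta.
\end{equation}
If $u(s,\cdot)\ge1-\delta$ in $\{\zeta(s,\cdot)\le0\}$, then $u\ge\phi(t,\zeta+C_1/4)-q(t-s)$. In particular,
$$\{\zeta(t,\cdot)\le-C_1\}\subset P_t\quad\text{for }s+1\le t\le t_1.$$
\end{lem}

\begin{proof}
We write $q$ and $a$ for $q(t-s)$ and $a(t-s)$. Note that $0\le-q'\le\mu q/2$. Set
$$\eta(t)=z_0+\frac{\mu+C_0}{\kappa(z_0)}\int_0^{t-s}q.$$
This function is bounded, and we take $C_1\ge4\sup\eta$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\Phi=\phi+(1-\phi)\chi(z+a/2)$, so that $\Phi\ge\phi$ and $\Phi_z\le0$. The defect
$$\mathcal D=\Phi_t-\xi'\Phi_z-\Phi_{zz}-f(t,\Phi)$$
vanishes for $z>1-a/2$. Elsewhere, \eqref{H2} gives $|\mathcal D|\le CC_1e^{-\lambda a/2}\le\mu q/2$ if $C_1$ is large.

Let $w=\Phi(t,\zeta+\eta)-q$. For $C_1$ large, $w^+$ equals $0$ or $1-q$ near the points where $|\zeta|\ge a$, and both are subsolutions. Where $w>0$ and \eqref{zeta} holds,
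\begin{align*}
w_t-\Delta w-f(t,w)&=\mathcal D+\Phi_z\,(\zeta_t+\xi'-\Delta\zeta+\eta')-q'+f(t,\Phi)-f(t,\Phi-q)\\
&\le\mu q+\Phi_z\eta'+f(t,\Phi)-f(t,\Phi-q).
\end{align*}
If $|\zeta+\eta|\ge z_0$, this is nonpositive by \eqref{H1}. Otherwise $\Phi_z=\phi_z\le-\kappa(z_0)$, and it is nonpositive by the choice of $\eta$. Thus $w^+$ is locally a maximum of subsolutions.

At time $s$ we have $w\le1-\delta$, and $w\le0$ where $\zeta>0$. The comparison principle gives $u\ge w$. The last assertion follows, for $C_1$ large, from $q(1)<\delta$.
\end{proof}

The lemma applies in particular to $\zeta=x\cdot e-\xi(t)+b$. For this function, the same computation can be made with $\Phi=\phi$, with $\eta(s)=0$ and with a small multiple of $q$. It gives the stability of planar solutions $V$:
\begin{equation}\label{stab}
\|u(t,\cdot)-V(t,\cdot)\|_\infty\le C\|u(s,\cdot)-V(s,\cdot)\|_\infty\quad\text{for }t\ge s.
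\end{equation}

\begin{lem}\label{lemball}
Let $\nu>N-1$ and $t_1\ge s+1$. Let $r$ be a Lipschitz function on $[s,t_1]$ such that
$$r'\le\xi'-\frac\nu r,\qquad r(t)\ge\frac{\nu}{\nu-N+1}\,a(t-s).$$
If $u(s,\cdot)\ge1-\delta$ in $\overline B(y,r(s))$, then $B(y,r(t_1)-C_1)\subset P_{t_1}$.
\end{lem}

\begin{proof}
Take $\zeta=|x-y|-r(t)$. Where $|\zeta|<a$, we have $|x-y|\ge(N-1)r/\nu$, so \eqref{zeta} holds.
\end{proof}

We mostly use this lemma with $\nu=N$. The radius of a ball contained in $P$ then follows the increments of $\xi$, and it loses at most $N/b$ per unit time as long as it stays above some $b\ge Na$.

\begin{rem}\label{remauto}
Let $u$ be a transition front of an autonomous equation with $c_f>0$. We check that both phases are thick. Lemma~\ref{lemball} with $r(t)=M+c_f(t-s)/2$ and $M$ large, together with \eqref{WP}, gives a constant $C$, depending on $u$, such that
$$x\notin Q_s\ \Longrightarrow\ B(x,c_f(t-s)/2-C)\subset P_t\qquad\text{for }t\ge s+1.$$
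If $x\notin Q_t$ and $\tau\ge1$, Lemma~\ref{lemball} for $Q$ provides a point outside $Q_{t-\tau}$ within distance $C\tau$ of $x$. So $P$ is thick. If $x\notin P_t$, then \eqref{WQ} and Lemma~\ref{lemball}, applied $k$ times, provide $y\in Q_{t+k}$ with $|y-x|\le Ck$. The displayed implication forces $B(y,c_fk/2-C)\subset Q_t$. So $Q$ is thick.
\end{rem}

\subsection{Almost-planar fronts}

The next lemma is a time-dependent version of results in \cite{BH1,H}.

\begin{lem}\label{lemplanar}
Let $u$ be a solution for $t\le0$. Assume that, for some unit vector $e$ and some $H$, we have $u\ge1-\delta$ where $x\cdot e-\xi(t)<-H$ and $u\le\delta$ where $x\cdot e-\xi(t)>H$. Then $u$ is planar.
\end{lem}

\begin{proof}
Letting $s\to-\infty$ in Lemma~\ref{lembar}, we find that $u$ lies between two translates of $U(t,x\cdot e)$. Let $u_1\ge u_2$ be any two solutions with this property. We claim that at least one of the following holds:
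\begin{itemize}
\item[(i)] $u_1\ge u_2(\cdot,\cdot-\beta e)$ for all small $\beta>0$;
\item[(ii)] there are $t_k\le-1$ and $x_k$, with $x_k\cdot e-\xi(t_k)$ bounded, such that $(u_1-u_2)(t_k,x_k+\cdot)\to0$ locally uniformly.
\end{itemize}
Take a layer $\{|x\cdot e-\xi(t)|\le R\}$ so wide that, outside it, $u_1$ and $u_2(\cdot,\cdot-\beta e)$ are both below $\delta$ or both above $1-\delta$, for all $\beta\in[0,1]$. If $u_1-u_2$ has infimum zero in the layer, Harnack's inequality gives (ii). Otherwise, since $\nabla u_2$ is bounded, the inequality in (i) holds in the layer for small $\beta$. Then $(u_2(\cdot,\cdot-\beta e)-u_1)^+$ is a bounded subsolution of $w_t=\Delta w-\mu w$ on $(-\infty,0]\times\R^N$. It vanishes, and (i) holds.

Fix $h'\perp e$. Let $b\ge0$ be the smallest number such that $u\ge u(\cdot,\cdot+h'+b'e)$ for all $b'\ge b$, and set $h=h'+be$. If $b>0$, then (ii) holds for $u$ and $u(\cdot,\cdot+h)$. Hence $u(t_k,x_k-jh)-u(t_k,x_k+jh)\to0$ for every integer $j$. For large $j$ this contradicts the bounds on $u$. So $b=0$ for every $h'$, and $u$ depends only on $t$ and $x\cdot e$.

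Now let $b$ be the smallest number such that $u\ge V:=U(t,x\cdot e+b)$. Then (ii) holds for $u$ and $V$. The convergence is uniform, because the solutions are one-dimensional and have uniform limits. By \eqref{stab}, $u(0,\cdot)=V(0,\cdot)$, and the strong maximum principle gives $u=V$.
\end{proof}

\subsection{Fluctuations of the planar front}

For an integer $s$, let $v$ solve the one-dimensional equation with $v(s,\cdot)=\mathbf 1_{(-\infty,0)}$, and set $X(s,t)=\sup\{z;\ v(t,z)\ge1/2\}$. This variable depends only on the $\omega_k$ with $s\le k<t$, and the law of $X(s,s+\cdot)$ does not depend on $s$. By Lemma~\ref{lembar},
\begin{equation}\label{X}
|X(s,t)-(\xi(t)-\xi(s))|\le C\quad\text{for all }t\ge s.
\end{equation}
All events below are defined in terms of $X$, which gives the required independence.

\begin{lem}\label{lemprob}
The limit $\bar c$ exists. If $\bar c=0$, then $|\E X(0,t)|\le C$, the limit $\sigma^2$ exists and equals $\lim\E X(0,n)^2/n$, and
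\begin{equation}\label{tail}
\Prob\Big(\sup_{0\le t\le T}|X(0,t)|\ge b\Big)\le Ce^{-cb^2/T}\quad\text{for }T\ge1,\ b>0.
\end{equation}
If moreover $\sigma>0$, then for all $b\in\R$ and $\eta>0$,
\begin{equation}\label{support}
\liminf_{n\to\infty}\Prob\Big(\sup_{0\le\tau\le1}\big|X(0,n\tau)-b\tau\sqrt n\big|\le\eta\sqrt n\Big)>0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{X}, $X(r,t)=X(r,s)+X(s,t)+O(1)$ for integers $r\le s\le t$. Thus $\E X(0,n)$ is additive up to a bounded error, and $\E X(0,t)=\bar ct+O(1)$ for some $\bar c$.

Assume $\bar c=0$ and fix integers $m,k\ge1$. Let $Y_i$ be $X(im,(i+1)m)$ minus its mean, and let
$$M_j=\E[X(0,km)\mid\omega_l,\ l<jm]-\E X(0,km),\qquad0\le j\le k.$$
Then $M_j=X(0,jm)+O(1)$. So $M_j-\sum_{i<j}Y_i$ is a martingale whose increments are bounded independently of $m$ and $k$. For $m=1$ the $Y_i$ are bounded too, and the maximal Azuma--Hoeffding inequality gives \eqref{tail}. For general $m$, Doob's inequality gives
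$$\Big\|\max_{j\le k}\Big|X(0,jm)-\sum_{i<j}Y_i\Big|\,\Big\|_{L^2}\le C\sqrt k.$$
Hence all limit points of $\|X(0,n)\|_{L^2}/\sqrt n$ lie within $C/\sqrt m$ of $\|Y_0\|_{L^2}/\sqrt m$. Since $m$ is arbitrary, both sequences converge to the same limit $\sigma$.

Apply Donsker's theorem to the i.i.d.\ variables $Y_i$, and then let $m\to\infty$. This shows that $X(0,n\,\cdot)/\sqrt n$ converges in law, in the uniform norm on $[0,1]$, to $\sigma$ times a Brownian motion. Wiener measure has full support, so \eqref{support} follows.
\end{proof}

\section{Flatness at large scales}\label{sec4}

In this section and the next, $\bar c=0$ and $\sigma>0$, and one of the cases (a), (b), (c) is fixed. In case (b) we assume, by symmetry, that $Q$ is thick.

Let $M\ge1$ be the number chosen in the proof of Lemma~\ref{lemseed}, with $M=1$ in case (a). It depends only on $N$ and on the law of the medium. For an integer $\Lambda$, let $\mathcal F_\Lambda$ be the set of solutions which satisfy the conditions of the chosen case at all times $t\le0$, with thickness constant $\Lambda$ and, for this single value of $M$, with $L=\Lambda$. The constants of this section may depend on $\Lambda$.

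We say that $u(t,\cdot)$ is \emph{$(\rho,H)$-flat at $p$ in the direction $e$} if, for all $x$,
\begin{equation}\label{flat}
\left\{\begin{array}{lcl}
(x-p)\cdot e\le-H-|x-p|^2/\rho&\Longrightarrow&x\in P_t,\\[2pt]
(x-p)\cdot e\ge H+|x-p|^2/\rho&\Longrightarrow&x\in Q_t.
\end{array}\right.
\end{equation}
For $\rho\ge4H$, the conditions on the left describe two balls centered at $p\mp\rho e/2$, whose radius lies between $\rho/2-2H$ and $\rho/2-H$.

\begin{pro}\label{proflat}
For every $K_1\ge1$ there are $p_1>0$ and $\ell_0$ with the following property. For each integer $s\le0$ and each $\ell\ge\ell_0$, there is an event $\mathcal A(s,\ell)$ of probability at least $p_1$, determined by the $\omega_k$ with $s-\ell^2\le k<s$, on which the following holds for all $u\in\mathcal F_\Lambda$.

If $s\le t_0\le s+K_1\ell^2$, if $\osc_{[s,t_0]}\xi\le K_1\ell$ and if $x_0$ is a transition point at time $t_0$, then there is a unit vector $e$ such that, for all $t\in[s,t_0]$, the function $u(t,\cdot)$ is $(K_1\ell,\ell)$-flat at $x_0+(\xi(t)-\xi(t_0))e$ in the direction $e$.
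\end{pro}

The proof needs large balls in a phase which is about to expand. We say that $P$ is \emph{$(\Lambda_1,\ell)$-seeded} at time $s$ if each $x\notin Q_s$ is within distance $\Lambda_1\ell$ of a point $y$ such that $B(y,(N+3)\ell)\subset P_s$. The same notion is defined for $Q$ by symmetry.

\begin{lem}\label{lemseed}
There are $\Lambda_1$ and $p_0>0$ with the following property. For each of the two phases, each integer $s\le0$ and each large integer $n$, there is an event of probability at least $p_0$, determined by the $\omega_k$ with $s-n\le k<s$, on which $\osc_{[s-n,s]}\xi\le\Lambda_1\sqrt n$ and this phase is $(\Lambda_1,\sqrt n)$-seeded at time $s$ for all $u\in\mathcal F_\Lambda$.
\end{lem}

We postpone the proof of this lemma to Section~\ref{sec42}.

\subsection{Proof of Proposition~\ref{proflat}}

Let $D\gg d\gg1$ be numbers to be fixed, and let $n$ be an integer, large in terms of them. We measure lengths in units of $\sqrt n$ and times in units of $n$. The bounded errors in Lemma~\ref{lemball} and in \eqref{X} are then negligible, and that lemma applies to radii larger than $1$. No constant below depends on $d$, $D$ or $n$.

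Put $s_0=s-3$ and $s_1=s-1$. Let $\mathcal A$ be the intersection of the following four independent events:
\begin{itemize}
\item the event of Lemma~\ref{lemseed} for $P$ at time $s_0$;
\item $|X(s_0,t)-D(t-s_0)|\le1/2$ on $[s_0,s_0+1]$;
\item the event of Lemma~\ref{lemseed} for $Q$ at time $s_1$;
\item $|X(s_1,t)+d(t-s_1)|\le1/2$ on $[s_1,s]$.
\end{itemize}
By \eqref{support}, its probability is bounded below independently of $n$. Let $u\in\mathcal F_\Lambda$ and set
$$Z=\R^N\setminus Q_{s_0},\qquad\varrho=\dist(\cdot,Z),\qquad E=\R^N\setminus P_{s_1}.$$
If $Z$ or $E$ is empty, there are no transition points after time $s_1$. We may thus assume that both are nonempty.

\medskip
\emph{Step 1: the dilation.} Let $r(t)=D\min(t-s_0,1)$. We apply Lemma~\ref{lemball} to the seeds of $P$, and then to the balls $B(x,\varrho(x))\subset Q_{s_0}$. This gives a constant $C_2$ such that
\begin{equation}\label{huy}
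\{\varrho\le r(t)-C_2\}\subset P_t,\qquad\{\varrho\ge r(t)+C_2\}\subset Q_t\qquad\text{for }s_0+\tfrac14\le t\le s_1.
\end{equation}
In particular, $\{\varrho\ge D+C_2\}\subset E\subset\{\varrho>D-C_2\}$.

\medskip
\emph{Step 2: the set $E$ is almost convex.} We claim that there is $C_3\ge1$ such that
\begin{equation}\label{mid}
\dist\Big(y+\frac v4,E\Big)\le C_3\Big(1+\frac{|v|^2}D\Big)\qquad\text{if }y\in E,\ y+v\in E,\ |v|\le\frac D8.
\end{equation}
Put $m=y+v/4$. Since $\varrho(x)^2-|x|^2$ is concave, we have $\varrho^2\ge(D-C_2)^2-|v|^2$ on the segment $[y,y+v]$. Therefore
\begin{equation}\label{semi}
\varrho\ge D-C_2-2|v|^2/D\quad\text{on }[y,y+v].
\end{equation}

Suppose first that $Q$ is thick. We may assume that $\varrho(m)<D+C_2$, since otherwise $m\in E$. Choose $t\in[s_0+1/4,s_0+1]$ with $r(t)=\varrho(m)-C_2$, so that $m\in Q_t$. Let $b=D-\varrho(m)+3C_2$. By thickness, $Q_t$ contains a ball $B(m',b)$ with $|m'-m|\le\Lambda b$. By \eqref{huy}, this ball does not meet $\{\varrho\le r(t)-C_2\}$. Hence
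$$\varrho(m')\ge r(t)-C_2+b=D+C_2,$$
and $m'\in E$. Now \eqref{mid} follows from \eqref{semi}.

Consider next case (c). The set $E$ contains two half-lines with the same direction, starting within distance $1$ of $y$ and of $y+v$. At the cost of increasing $C_3$, we may assume that they start at these two points. Their convex hull $\Sigma$ is a half-strip of some width $w\le|v|$, with base $[y,y+v]$. Let $b=2C_2+2|v|^2/D$.

If $w\le8b$, then $m$ is within distance $8b$ of one of the half-lines, and \eqref{mid} holds. If $w>8b$, let $m'$ be obtained by moving $m$ a distance $b$ along the inner normal to the base. Then $B(m',b)\subset\Sigma$. Every point of $\Sigma$ is within distance $|v|$ of $E$, so $\Sigma$ does not meet $Z$. The bound in \eqref{semi} holds on the whole of $\partial\Sigma$. Thus $\varrho(m')\ge D-C_2-2|v|^2/D+b=D+C_2$. Again $m'\in E$, and \eqref{mid} is proved.

\medskip
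\emph{Step 3: the erosion.} We now fix $D=64C_3d$. Assume that $s\le t_0\le s+d$ and $\osc_{[s,t_0]}\xi\le d/10$. Set $\beta(t)=\xi(s_1)-\xi(t)$, so that $|\beta-d|\le d/10+1$ on $[s,t_0]$. We use Lemma~\ref{lemball} from time $s_1$. The loss due to curvature is at most $N$ on $[s_1,s]$. On $[s,t_0]$ the radii below exceed $d/4$, so the loss is at most $4N$. Since $Q$ is seeded at time $s_1$, we obtain for $t\in[s,t_0]$:
\begin{align}
y\in E\ &\Longrightarrow\ B(y,\beta(t)-C)\subset Q_t,\label{F1}\\
\dist(x,E)\ge R\ge3d/2\ &\Longrightarrow\ B(x,R-\beta(t)-C)\subset P_t.\label{F2}
\end{align}
Let $x_0$ be a transition point at time $t_0$, and let $y=x_0+d_0e$, with $|e|=1$, be a nearest point to $x_0$ in $E$. By \eqref{F1} and \eqref{F2},
$$\beta(t_0)-C\le d_0<3d/2.$$
If $y+v\in E$ and $|v|\le4d_0$, then \eqref{mid} gives
$$d_0\le\Big|d_0e+\frac v4\Big|+C_3\Big(1+\frac{|v|^2}D\Big)\le d_0+\frac{e\cdot v}4+\frac{|v|^2}{32d_0}+\frac{|v|^2}{64d}+C_3.$$
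Thus $e\cdot v\ge-|v|^2/(4d_0)-4C_3$, which implies $|v+2d_0e|\ge2d_0-8C_3$. The last inequality is obvious if $|v|>4d_0$. Therefore
$$\dist(x_0-d_0e,E)\ge2d_0-8C_3\ge3d/2.$$
From \eqref{F1} and \eqref{F2} we deduce that, for all $t\in[s,t_0]$,
$$B(x_0-d_0e,\,2d_0-\beta(t)-C)\subset P_t,\qquad B(x_0+d_0e,\,\beta(t)-C)\subset Q_t.$$
Since $x_0\notin P_{t_0}$, the first inclusion shows that $d_0\le\beta(t_0)+C$. So $|d_0-\beta(t_0)|\le C$. Both balls then have radius at least $d/4$, and their boundaries cross the axis $x_0+\R e$ within distance $C$ of $x_0+(\xi(t)-\xi(t_0))e$. Hence $u(t,\cdot)$ is $(d/2,C_4)$-flat at this point in the direction $e$, for some constant $C_4\ge2$.

In the original units, it remains to take $n=\lfloor(\ell/C_4)^2\rfloor$ and $d$ large in terms of $K_1$. \qed

\subsection{Proof of Lemma~\ref{lemseed}}\label{sec42}

For a thick phase, the lemma follows from \eqref{tail}. It remains to treat $P$ in cases (b) and (c), the phase $Q$ being symmetric in case (c). Choose $\nu<\sigma^2/2$ with $\nu>N-1$ in case (b) and $\nu>0$ in case (c). A \emph{germ} of radius $r$ at $y$ is the ball $B(y,r)$ in case (b). In case (c), it is a half-strip $y+\{|x_1|<r,\ x_2<0\}$, in some orthonormal frame.

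\medskip
\emph{Step 1: growth of a germ.} We claim that there are $\eta\in(0,1/4)$ and $C_5$ such that the following holds for small $\eps>0$, large $r$ and $m=\lfloor\eps r^2\rfloor$. Let $t$ be an integer and suppose that
\begin{equation}\label{good}
|X(t,\cdot)|\le\eta r\quad\text{on }[t,t+m].
\end{equation}
If $P_t$ contains a germ of radius $r$ at $y$, then $P_{t+m}$ contains a germ of radius
$$\hat r=r+X(t,t+m)-\nu m/r-C_5$$
at a point within distance $4r$ of $y$. We take $C_5$ larger than the sum of $C_1$ and the constant in \eqref{X}.

In case (b), apply Lemma~\ref{lemball} to the radius $r+\xi(\tau)-\xi(t)-\nu(\tau-t)/r$, with a number in $(N-1,\nu)$ in place of $\nu$. This is allowed when $\eta$ and $\eps$ are small.

In case (c), fix a smooth convex set $S$ such that
$$\{|x_1|<1,\ x_2<-2\}\subset S\subset\{|x_1|<1,\ x_2<0\},$$
and let $d_S$ be its signed distance, negative inside. For small $\eta$, this function is smooth in $\{|d_S|\le4\eta\}$. There $\partial_2d_S\ge0$, and $\Delta d_S=0$ wherever $\partial_2d_S=0$, which is the case outside a compact set. By compactness, there is $V>0$ such that $\Delta d_S\le\nu+V\partial_2d_S$ in this layer. Hence
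$$\zeta(\tau,x)=r\,d_S\Big(\frac{x-y}r+\frac{V(\tau-t)}{r^2}e_2\Big)-\xi(\tau)+\xi(t)+\frac{\nu(\tau-t)}r$$
satisfies \eqref{zeta} where $|\zeta|<a$. If $V\eps\le1$, Lemma~\ref{lembar} gives the claim with a germ at $y-4re_2$.

\medskip
\emph{Step 2: a chain of radii.} Start at time $s-n$ with $r=M$. From a state $(t,r)$, go to $(t+m,\hat r)$ if \eqref{good} holds and $\hat r\ge M$. Otherwise \emph{restart} from $(t+m,M)$. This chain depends only on the medium. Conditionally on the past, Lemma~\ref{lemprob} gives
$$\E\hat r^2-r^2\ge\Var X(t,t+m)+2r\big(\E X(t,t+m)-\nu m/r-C_5\big)=(\sigma^2-2\nu+o(1))\,m$$
as $r\to\infty$. By \eqref{tail} and the Cauchy--Schwarz inequality, the failure of \eqref{good} contributes at most $Cr^2e^{-c\eta^2/\eps}$ to $\E\hat r^2$. When \eqref{good} holds, $\hat r>0$, so a restart only increases the square of the radius. We can therefore fix $\eps$ small, and then $M$ large, so that $r^2$ increases in conditional mean by at least $c_0m$ at each step, with $c_0>0$.

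Let $t_*$ be the first time at which $r\ge c_1\sqrt n$, where $c_1^2=c_0/32$. At that time $r\le2c_1\sqrt n$, so optional stopping yields $\E[t_*-(s-n)]\le n/8$. By Markov's inequality and \eqref{tail}, with probability at least $1/2$ we have
$$t_*\le s-n/2\qquad\text{and}\qquad|X(s-n,\cdot)|\le C\sqrt n\ \text{ on }[s-n,t_*].$$
Let $b=2N/c_1+2(N+4)$. We require in addition that
$$|X(t_*,\tau)-b(\tau-t_*)/\sqrt n|\le c_1\sqrt n/4\quad\text{for }t_*\le\tau\le s.$$
Since $t_*$ is a stopping time, \eqref{support} shows that the resulting event has probability at least some $p_0>0$. On this event, $\osc_{[s-n,s]}\xi\le C\sqrt n$.

\medskip
\emph{Step 3: conclusion.} Let $t'$ be the time of the last restart before $t_*$, or $s-n$ if there is none. Let $u\in\mathcal F_\Lambda$ and $x\notin Q_s$. By Lemma~\ref{lemball} for $Q$, some point within distance $C\sqrt n$ of $x$ is not in $Q_{t'}$. So $P_{t'}$ contains a germ of radius $M$ at a point within distance $C\sqrt n$ of $x$. By Step~1, this germ grows to radius at least $c_1\sqrt n$ at time $t_*$.

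Summing the definition of $\hat r$ over the steps $(m_j,r_j)$ between $t'$ and $t_*$, we get
$$\sum_j\nu m_j/r_j\le M+\xi(t_*)-\xi(t')\le C\sqrt n.$$
Since $r_j\le2m_j/(\eps r_j)$, the germ has moved by at most $C\sqrt n$. Thus $P_{t_*}$ contains a ball of radius $c_1\sqrt n$ whose center is within distance $C\sqrt n$ of $x$. Finally, apply Lemma~\ref{lemball} on $[t_*,s]$ to the radius
$$c_1\sqrt n+\xi(\tau)-\xi(t_*)-\frac{2N(\tau-t_*)}{c_1\sqrt n}.$$
It stays above $c_1\sqrt n/2$ and exceeds $(N+4)\sqrt n$ at $\tau=s$. The lemma follows. \qed

\section{Characterization of the planar fronts}\label{sec5}

The flatness given by Proposition~\ref{proflat} has an error which is large in absolute terms. We reduce this error geometrically. At each scale, a new occurrence of the event $\mathcal A$ makes the interface close to a graph, and the heat equation then smooths the graph.

We normalize $\xi(0)=0$ and assume that the origin is a transition point at time $0$. We say that $u$ has the property $\mathcal S(\rho,H)$ if there is a unit vector $e$ such that $u(t,\cdot)$ is $(\rho,H)$-flat at $\xi(t)e$ in the direction $e$ for all $t\in[-\rho H,0]$.

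An integer $s<0$ is called \emph{$H$-calm} if
\begin{equation}\label{calm}
|X(s,t)|\le C_*H^{-1/2}(H^2+t-s)^{3/4}
\end{equation}
for all $t\in[s,0]$. Summing \eqref{tail} over dyadic scales, we can fix $C_*$ so that, for all $H\ge1$, the inequality \eqref{calm} holds for all $t\ge s$ with probability at least $1/2$. The same summation shows that, for $\Upsilon\ge1$,
\begin{equation}\label{calm2}
\Prob\big(\text{\eqref{calm} fails for some }t\ge s+\Upsilon H^2\big)\le Ce^{-c\sqrt\Upsilon}.
\end{equation}

\begin{pro}\label{proimp}
There are $K\ge2$, $\Theta$, $H_0$ and $\Xi_0$ with the following property. Let $H\ge H_0$ and $\Xi:=\rho/H\ge\Xi_0$, and assume $\mathcal S(\rho,H)$. Assume also that there is an $H$-calm time $s\in[-\rho H,-\rho H/2]$ such that $u(s,\cdot)$ is $(\Theta^3H,H/K^5)$-flat, in some direction, at each of its transition points. Then $\mathcal S(\rho/K^3,H/K^4)$ holds.
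\end{pro}

We first deduce the main theorem.

\subsection{Proof of Theorem~\ref{th1}}

Fix the case and the integer $\Lambda$.

\medskip
\emph{Step 1: each improvement is very likely.} We use Proposition~\ref{proflat} with $K_1=\Theta^3K^5$ and $t_0=s$, and we increase $H_0$ so that $H_0/K^5\ge\ell_0$. Let $\mathcal G(\rho,H)$ be the event that $\mathcal A(s,H/K^5)$ occurs for some $H$-calm integer $s\in[-3\rho H/4,-\rho H/2]$. On this event, Proposition~\ref{proimp} applies to every $u\in\mathcal F_\Lambda$ which satisfies $\mathcal S(\rho,H)$.

The interval above contains at least $c\sqrt\Xi$, and at most $\sqrt\Xi$, equally spaced integers $s_i$ at mutual distance at least $3\sqrt\Xi H^2$. Consider the events that $\mathcal A(s_i,H/K^5)$ occurs and that \eqref{calm} holds on $[s_i,s_i+\sqrt\Xi H^2]$. They are independent, and each has probability at least $p_1/2$. With \eqref{calm2}, we obtain
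\begin{equation}\label{G}
1-\Prob(\mathcal G(\rho,H))\le(1-p_1/2)^{c\sqrt\Xi}+C\sqrt\Xi\,e^{-c\Xi^{1/4}},
\end{equation}
uniformly in $H\ge H_0$.

\medskip
\emph{Step 2: iteration.} Let $\Xi_*\ge\Xi_0$ be a large integer. For a large integer $\ell$, put
$$s=-\Xi_*\ell^2,\qquad\rho_j=K^{-3j}\Xi_*\ell,\qquad H_j=K^{-4j}\ell,$$
and let $J$ be the first index with $H_J<H_0$. Note that $\rho_j/H_j=K^j\Xi_*$. By \eqref{tail} and \eqref{G}, we can fix $\Xi_*$ independently of $\ell$ so that the event
$$\Big\{\sup_{[s,0]}|X(s,\cdot)|\le\Xi_*\ell/3\Big\}\cap\bigcap_{j<J}\mathcal G(\rho_j,H_j)$$
has probability at least $1/2$. It depends only on the $\omega_k$ with $k\ge s$. Let $\mathcal B_\ell$ be its intersection with the event $\mathcal A(s,\ell)$ of Proposition~\ref{proflat}, now taken with $K_1=\Xi_*$. By independence, $\Prob(\mathcal B_\ell)$ is bounded below as $\ell\to\infty$. Hence $\mathcal B=\limsup_\ell\mathcal B_\ell$ has positive probability.

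Suppose that $\mathcal B$ occurs and that $u\in\mathcal F_\Lambda$ has a transition point at time $0$. We move this point to the origin. For each $\ell$ such that $\mathcal B_\ell$ occurs, Proposition~\ref{proflat} gives $\mathcal S(\Xi_*\ell,\ell)$. Then $J$ applications of Proposition~\ref{proimp} give $\mathcal S(\rho_J,H_J)$. As $\ell\to\infty$, we have $H_0/K^4\le H_J<H_0$ and $\rho_J\to\infty$, and the directions converge to some $e$ along a subsequence. In the limit, for all $t\le0$,
$$\{x\cdot e<\xi(t)-H_0\}\subset P_t,\qquad\{x\cdot e>\xi(t)+H_0\}\subset Q_t.$$
By Lemma~\ref{lemplanar}, $u$ is planar for $t\le0$. By uniqueness for the Cauchy problem, it is planar for all $t$.

\medskip
\emph{Step 3: conclusion.} The shift of the sequence $(\omega_k)$ is ergodic. So, almost surely, for each case and each $\Lambda$, the event $\mathcal B$ occurs for the medium $f(t_0+\cdot,\cdot)$ for infinitely many negative integers $t_0$.

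Let $u$ be as in the theorem. For some $\Lambda$, the function $u(t_0+\cdot,\cdot)$ belongs to $\mathcal F_\Lambda$ for all sufficiently negative $t_0$. Moreover, $u$ has transition points at all sufficiently negative times. Otherwise $u$ would be everywhere below $\delta$, or everywhere above $1-\delta$, along a sequence of times tending to $-\infty$, and \eqref{H1} would force $u\equiv0$ or $u\equiv1$. Step~2 applies, and $u$ is planar. \qed

\subsection{Proof of Proposition~\ref{proimp}}

Set
$$L=\sqrt{\rho H}=H\sqrt\Xi,\qquad\eps=K^{-5},\qquad H_1=100K^2H.$$
We choose first $K$, then $\Theta$, then $H_0$ and $\Xi_0$, each large enough. The constants $C$ do not depend on these choices. Let $e=e_N$ be the direction in $\mathcal S(\rho,H)$. We write $x=(x',x_N)$ and $\tilde x=x-\xi(t)e$.

\medskip
\emph{Step 1: the interface is close to a graph at time $s$.} By $\mathcal S(\rho,H)$, if $|x'|\le4KL$ and $|\tilde x_N|\le\rho/2$, then
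\begin{equation}\label{strip}
\tilde x_N\le-H_1\ \Longrightarrow\ x\in P_s,\qquad\tilde x_N\ge H_1\ \Longrightarrow\ x\in Q_s.
\end{equation}
For $|y'|\le KL$, let $h(y')$ be the smallest $z\ge-H_1$ such that $p=(y',\xi(s)+z)\notin P_s$. The function $h$ is lower semicontinuous, $|h|\le H_1$, and $p$ is a transition point. Let $e_p$ be a direction of flatness at $p$. The ball in $P_s$ given by \eqref{flat} lies below the level $\tilde x_N=H_1$, by \eqref{strip}. Hence $|e_p-e|^2\le12H_1/(\Theta^3H)$.

If $|x'-y'|\le\Theta H$ and $|\tilde x_N|\le H_1$, then $|x-p|\le2\Theta H$, and so
$$|(x-p)\cdot(e_p-e)|+\frac{|x-p|^2}{\Theta^3H}\le CK\Theta^{-1/2}H\le\eps H.$$
Such a point $x$ is therefore in $P_s$ if $\tilde x_N\le h(y')-2\eps H$, and in $Q_s$ if $\tilde x_N\ge h(y')+2\eps H$.

Extend $h$ to $\R^{N-1}$ by the value $-2H_1$, and convolve it with a standard mollifier of radius $\Theta H$. Call the result $g^-(s,\cdot)$. Define $g^+(s,\cdot)$ in the same way with the value $+2H_1$. An average does not exceed the supremum, so the above facts and \eqref{strip} give
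\begin{equation}\label{init}
|x'|\le2KL,\quad-\rho/2\le\tilde x_N\le g^-(s,x')-2\eps H\quad\Longrightarrow\quad x\in P_s.
\end{equation}
The symmetric statement holds for $g^+$ and $Q_s$.

\medskip
\emph{Step 2: smoothing of the graph.} Let $g^\pm$ solve the heat equation in $\R^{N-1}$ for $s\le t\le0$, and put $\tau=\Theta^2H^2+t-s$. Then
\begin{equation}\label{g}
|g^\pm|\le2H_1,\qquad|\nabla g^\pm|\le CH_1\tau^{-1/2},\qquad|D^2g^\pm|+|g^\pm_t|\le CH_1\tau^{-1}.
\end{equation}
Since $t-s\le L^2$ and $\Theta H\le L$, the Gaussian decay of the heat kernel gives, for $K$ large,
\begin{equation}\label{gauss}
g^-\le-\tfrac32H_1\ \text{ if }|x'|=2KL,\qquad0\le g^+-g^-\le\eps H\ \text{ if }|x'|\le L.
\end{equation}
Let $Y=H^{-1/2}\tau^{3/4}$. Because $s$ is calm,
$$H_1+\sqrt\tau+a(t-s)+|\xi(t)-\xi(s)|\le CY,\qquad Y+|\xi(t)|\le CH\Xi^{3/4}.$$
A direct computation gives
\begin{equation}\label{small}
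\frac{YH_1}\tau\le\frac{CK^2}{\sqrt\Theta},\qquad\frac{YH_1^2}\tau+\int_s^0\frac{YH_1^2}{\tau^2}\,dt\le\frac{CK^4}{\sqrt\Theta}\,H.
\end{equation}

Let $d(t,x)$ be the signed distance to the graph $\{x_N=\xi(s)+g^-(t,x')\}$, positive above it. We consider $d$ in a region $\{|d|\le CY\}$, where $C$ is a fixed constant, large enough for all the uses below. By \eqref{g} and \eqref{small}, $d$ is smooth there when $\Theta$ is large. At the nearest point of the graph, $d_t=-g^-_t/\sqrt{1+|\nabla g^-|^2}$. The Laplacian $\Delta d$ is the mean curvature of the parallel surface. Since $g^-_t=\Delta g^-$, it follows that
$$|d_t-\Delta d|\le C\big(\|\nabla g^-\|_\infty^2\|D^2g^-\|_\infty+|d|\,\|D^2g^-\|^2_\infty\big)\le\mathcal E(t):=CYH_1^2\tau^{-2}.$$
In the same region, $d$ differs from the vertical distance $x_N-\xi(s)-g^-(t,x')$ by at most $CY\|\nabla g^-\|_\infty^2$. By \eqref{small}, this difference and $\int_s^0\mathcal E$ are both at most $\eps H$ for $\Theta$ large. Hence
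$$\zeta_1=d-\xi(t)+\xi(s)+2\eps H+\int_s^t\mathcal E$$
satisfies \eqref{zeta} where $|\zeta_1|<a$. It is increasing in $x_N$, and
\begin{equation}\label{vert}
|\zeta_1-(\tilde x_N-g^-(t,x'))|\le4\eps H\qquad\text{if }|\tilde x_N|\le a+H_1+2\sqrt\tau.
\end{equation}

\medskip
\emph{Step 3: localization of the barrier.} The function
$$\zeta_2=\Big|x-\Big(\xi(s)-\frac\rho2\Big)e\Big|-\Big(\frac\rho2-2H+\xi(t)-\xi(s)-\frac{4N(t-s)}\rho\Big)$$
satisfies \eqref{zeta} where $|\zeta_2|<a$, and $\{\zeta_2(s,\cdot)\le0\}\subset P_s$ by $\mathcal S(\rho,H)$. We have $\zeta_2\ge\tilde x_N$ everywhere. If $|x'|\le2KL$ and $|x_N-\xi(s)|\le\rho/4$, then
$$\zeta_2\le\tilde x_N+2|x'|^2/\rho+(4N+2)H\le\tilde x_N+H_1/2.$$
Let $\mathcal C=\{|x'|<2KL,\ x_N>\xi(s)-\rho/4\}$. Define $\zeta=\min(\zeta_1,\zeta_2)$ in $\mathcal C$ and $\zeta=\zeta_2$ outside. At a point of $\partial\mathcal C$ there are three possibilities.
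\begin{itemize}
\item If $\tilde x_N<-a-H_1$, which is the case on the bottom of $\mathcal C$, then $\zeta_2<-a$.
\item If $|\tilde x_N|\le a+H_1$, then $\zeta_1>\zeta_2$ by \eqref{gauss} and \eqref{vert}.
\item If $\tilde x_N>a+H_1$, then $\zeta_1>a$ and $\zeta_2>a$.
\end{itemize}
Thus $\zeta$ and $\zeta_2$ have the same truncation near $\partial\mathcal C$. By \eqref{init}, $\{\zeta(s,\cdot)\le0\}\subset P_s$. So Lemma~\ref{lembar} applies to $\zeta$.

We take $H_0\ge C_1/\eps$ and use \eqref{vert}, and we argue symmetrically with $g^+$. For $-L^2/4\le t\le0$ and $|\tilde x|\le L$, this gives
\begin{equation}\label{conc}
\tilde x_N\le g^-(t,x')-5\eps H\ \Longrightarrow\ x\in P_t,\qquad\tilde x_N\ge g^+(t,x')+5\eps H\ \Longrightarrow\ x\in Q_t.
\end{equation}

\medskip
\emph{Step 4: the new direction.} The origin is a transition point at time $0$, so \eqref{conc} and \eqref{gauss} yield $|g^-(0,0)|\le6\eps H$. Let $b=\nabla g^-(0,0)$, so that $|b|\le CH_1/L$. From now on, $-L^2/K^7\le t\le0$, which is the time interval in $\mathcal S(\rho/K^3,H/K^4)$. By \eqref{g}, \eqref{gauss} and Taylor's formula,
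$$|g^\pm(t,x')-b\cdot x'|\le C\eps H+CK^2|x'|^2/\rho\qquad\text{for }|x'|\le L.$$
We claim that, for every $x\in\R^N$,
\begin{equation}\label{new}
\pm(\tilde x_N-b\cdot x')\ge C\eps H+CK^2|\tilde x|^2/\rho\quad\Longrightarrow\quad x\in Q_t\ \text{ (resp. }x\in P_t).
\end{equation}
For $|\tilde x|\le L$, this follows from \eqref{conc}. For $|\tilde x|\ge L$, it follows from $\mathcal S(\rho,H)$, because then $H+|b||\tilde x|\le CK^2|\tilde x|^2/\rho$.

Let $\hat e=(-b,1)/\sqrt{1+|b|^2}$ and $\hat x=x-\xi(t)\hat e$. Then
$$\Big|\tilde x_N-b\cdot x'-\sqrt{1+|b|^2}\ \hat x\cdot\hat e\Big|\le|\xi(t)||b|^2,\qquad|\tilde x|^2\le2|\hat x|^2+2\xi(t)^2|b|^2.$$
For $\Xi_0$ large,
$$|\xi(t)||b|^2+K^2\xi(t)^2|b|^2/\rho\le CK^6\,\Xi^{-1/4}H\le\eps H.$$
Hence \eqref{new} shows that $u(t,\cdot)$ is $(\rho/(CK^2),C\eps H)$-flat at $\xi(t)\hat e$ in the direction $\hat e$. Since $C$ does not depend on $K$, we may assume that $K\ge C$. This gives $\mathcal S(\rho/K^3,H/K^4)$. \qed

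\section{Existence of spherical fronts}\label{sec6}

We now prove Theorem~\ref{th2}. We solve the equation with a ball as initial datum at a very negative time, and we tune its radius so that the interface has a prescribed position at time $0$. A chain of radii, run backward in time, bounds the interface from below. For a radially nonincreasing solution, $R^-(t)\le R^+(t)$ denote the radii of the balls $P_t$ and $\R^N\setminus Q_t$.

\medskip
\emph{Step 1: large spheres keep a bounded width.} Let $W=2z_0+1$, and let $s$ and $T_1\ge1$ be integers. Suppose that $R^+(s)-R^-(s)\le W$ and that $R^+(s)$ is large in terms of $T_1$. Lemma~\ref{lemball}, and Lemma~\ref{lembar} for half-spaces, give
\begin{equation}\label{track}
|R^\pm(t)-R^+(s)-\xi(t)+\xi(s)|\le C\qquad\text{for }s+1\le t\le s+T_1+1,
\end{equation}
with $C$ independent of $T_1$. We claim that there are deterministic $T_1$ and $R_1$ such that, if in addition $R^+(s)\ge R_1$, then $R^+(s+T_1)-R^-(s+T_1)\le W$.

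If not, take counterexamples with $T_1=k$ and with radii so large that \eqref{track} holds and that the radii at the final time tend to infinity. Move the point $(s+k,R^+(s+k)e_1)$ to the origin. Along a subsequence, the reactions converge weakly-$*$ in $t$, the planar fronts converge locally uniformly together with their $z$-derivatives, and the limits satisfy \eqref{H1} and \eqref{H2}. The solutions converge locally uniformly to a solution $u_\infty$ of the limit equation for $t\le0$. By \eqref{track} and Lemma~\ref{lemplanar}, $u_\infty$ is planar, with direction $e_1$. But $u_\infty(0,0)=\delta$ and $u_\infty(0,-We_1)\le1-\delta$, which contradicts the choice of $W$.

\medskip
\emph{Step 2: a backward chain.} Choose $\nu\in(\sigma^2/2,N-1)$ and $\alpha>0$ with $(1+\alpha)\sigma^2<2\nu$. Let $r_*\ge2R_1$ be large. Given $r_0>r_*$ and $t_0=0$, define
$$m_j=\lfloor r_j^{3/2}\rfloor,\qquad t_{j+1}=t_j-m_j,\qquad r_{j+1}=r_j-X(t_{j+1},t_j)+\frac{\nu m_j}{r_j}-C_6,$$
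where $C_6$ exceeds the sum of $C_1$ and the constant in \eqref{X}. The chain is killed if $r_{j+1}<r_*$ or if $|X(t_{j+1},\cdot)|$ exceeds $r_j^{9/10}$ on $[t_{j+1},t_j]$. Each step uses variables $\omega_k$ which are independent of the previous steps.

Let $V_j=r_j^{-\alpha}$ while the chain is alive, and $V_j=r_*^{-\alpha}$ afterwards. By \eqref{tail}, the second cause of killing has conditional probability at most $C\exp(-cr_j^{3/10})$. Taylor's formula and Lemma~\ref{lemprob} give, while the chain is alive,
$$\E[V_{j+1}-V_j\mid\text{previous steps}]\le-\alpha r_j^{-\alpha-2}m_j\Big(\nu-\frac{(1+\alpha)\sigma^2}2+o(1)\Big)\le-c\,r_j^{-\alpha-1/2},$$
where $o(1)\to0$ as $r_*\to\infty$. So $(V_j)$ is a positive supermartingale, and the chain is killed with probability at most $(r_*/r_0)^\alpha$. On survival, $\sum r_j^{-\alpha-1/2}<\infty$ almost surely, so $r_j\to\infty$. Letting $r_0\to\infty$, we see that almost surely some integer $r_0$ gives a chain which survives and tends to infinity. We fix such a chain.

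For a radially nonincreasing solution, we claim that
\begin{equation}\label{back}
R^+(t_{j+1})<r_{j+1}\quad\Longrightarrow\quad R^+(t_j)<r_j.
\end{equation}
To see this, apply Lemma~\ref{lembar} for $Q$ on $[t_{j+1},t_j]$ with
$$\zeta=r_{j+1}+\xi(t)-\xi(t_{j+1})-\frac{\nu(t-t_{j+1})}{r_j}-|x|.$$
Where $|\zeta|<a$, we have $|x|\le(N-1)r_j/\nu$ if $r_*$ is large. Hence $\zeta_t-\xi'=-\nu/r_j\ge\Delta\zeta$ there, and \eqref{back} follows from the choice of $C_6$.

\medskip
\emph{Step 3: construction of the front.} For $J\ge1$, let $u_J$ be the solution whose value at time $t_J$ is the indicator function of a ball centered at the origin. By continuity, we can choose the radius of this ball so that $u_J(0,x)=1/2$ for $|x|=r_0$. The solution is radially nonincreasing and $R^+(0)>r_0$. By \eqref{back}, $R^+(t_j)\ge r_j$ for all $j\le J$.

Let $t$ be an integer with $t_{j+1}\le t<t_j$ and $j<J$. Comparison with half-spaces gives $R^+(t_j)\le R^+(t)+\xi(t_j)-\xi(t)+C_1$. Therefore
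$$R^+(t)\ge r_j/2\ge R_1.$$
Since $R^+=R^-$ at time $t_J$, Step~1 can be iterated. It shows that $R^+(t)-R^-(t)\le C$ for $t_J+1\le t\le0$. On this interval, by \eqref{track}, $R^-(t)$ is bounded below by a function which does not depend on $J$ and tends to $+\infty$ as $t\to-\infty$. For fixed $t$, the radii $R^\pm(t)$ are also bounded above independently of $J$, since otherwise Lemma~\ref{lemball} would contradict $u_J(0,r_0e_1)=1/2$.

Along a subsequence, the $u_J$ converge locally uniformly to a radially symmetric entire solution $u$ with $u(0,r_0e_1)=1/2$. In particular $0<u<1$. For each $t\le0$ there is a number $R(t)$ such that $u\ge1-\delta$ in $B(0,R(t)-C)$ and $u\le\delta$ outside $B(0,R(t)+C)$, and $R(t)\to+\infty$ as $t\to-\infty$. One more application of Lemmas~\ref{lembar} and~\ref{lemball}, over a unit time interval, makes these inequalities strict after a bounded change of $R(t)$ and $C$. Thus $u$ is a front with a thick phase $Q$, and Theorem~\ref{th2} is proved. \qed

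\end{document}
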